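\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert #1\Bigr\rVert}

\title[Hardy sequences along primes: a short proof]{A short proof of the comparison theorem for Hardy sequences along primes}
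\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koutsogiannis and Tsinas proved that multiple ergodic averages along Hardy sequences are asymptotically unaffected by weighting with the $W$-tricked von Mangoldt function. We give a short proof of their theorem, which also removes its hypothesis on the distance of the iterates from rational polynomials. We multiply each term of the average by a continuous cutoff that vanishes where the integer parts jump. The product is Lipschitz in the iterates and has an exact representation in a suspension flow, so no equidistribution in short intervals is needed. Apart from the prime number theorem in progressions, the proof quotes only the Gowers uniformity theorem of Matom\"aki, Shao, Tao and Ter\"av\"ainen and Boshernitzan's equidistribution criterion, both of which are also inputs to the original proof.
\end{abstract}

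\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}, patterns in dense sets of integers have been studied through multiple ergodic averages. When the parameter of the pattern must be a prime, one tries to compare the average over the primes with an average over all integers, about which much more is known.

Polynomial iterates along primes were treated by Wooley and Ziegler \cite{WZ} for one transformation and by Frantzikinakis, Host and Kra \cite{FHK} for commuting transformations. The comparison in \cite{FHK} rests on the Gowers uniformity of the von Mangoldt function, and Koutsogiannis \cite{Ko2} extended it to integer parts of real polynomials. Koutsogiannis and Tsinas \cite{KT} then reached sequences such as $\floor{p^c}$, and more generally sequences from a Hardy field, by using the uniformity in short intervals proved in \cite{MSTT}. Their comparison theorem drives the convergence, recurrence and equidistribution results of \cite{KT}, and it has been applied again in \cite{DKKST}. Slowly growing Hardy functions of primes have been studied through weighted averages in \cite{BKS,BMS}.

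The proof in \cite{KT} is the only one known to us. Most of it is spent on showing that, on most short intervals, a Hardy function and its Taylor polynomial have the same integer part at most points. The purpose of this article is to prove the theorem without that step.

\subsection{Main results}
A \emph{system} $(X,\mu,T_1,\dots,T_k)$ is a probability space with commuting invertible measure-preserving transformations. As in \cite{KT}, we fix a Hardy field $\Hf$ containing the real polynomials. For $w\in\N$ let $W$ be the product of the primes $p\le w$, and for $1\le b\le W$ coprime to $W$ put
\[
\La_{w,b}(n)=\frac{\phi(W)}{W}\La(Wn+b),
\]
where $\La$ is the von Mangoldt function and $\phi$ is Euler's function.

\begin{theorem}\label{T:main}
Suppose that $a_{ij}\in\Hf$ has polynomial growth for $1\le i\le k$ and $1\le j\le\ell$. Then every system $(X,\mu,T_1,\dots,T_k)$ and all $f_1,\dots,f_\ell\in L^\infty(\mu)$ satisfy
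\[
\lim_{w\to\infty}\ \limsup_{N\to\infty}\ \max_{\substack{1\le b\le W\\ (b,W)=1}}
\Bignorm{\frac1N\sum_{n=1}^N\bigl(\La_{w,b}(n)-1\bigr)\prod_{j=1}^{\ell}\Bigl(\prod_{i=1}^kT_i^{\floor{a_{ij}(Wn+b)}}\Bigr)f_j}_{L^2(\mu)}=0.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{KT}, where each function $a=a_{ij}$ is also required either to satisfy
\begin{equation}\label{E:far}
\lim_{t\to\infty}\frac{|a(t)-q(t)|}{\log t}=\infty\quad\text{for all }q\in\Q[t],
\end{equation}
or to differ by $o(1)$ from an element of $\Q[t]+\R$. Functions such as $t^4+\log t$ and $t^2+\log\log t$ satisfy neither condition, and our proof covers them at no extra cost. One consequence is \cite[Conjecture 2]{KT} for Hardy fields that are \emph{shift-invariant}, that is, closed under all real translations of the variable.

\begin{corollary}\label{C:rec}
Let $\Hf$ be shift-invariant and let $a_1,\dots,a_\ell\in\Hf$ have polynomial growth. Suppose that $|a(t)-q(t)|\to\infty$ whenever $a$ is a non-trivial real linear combination of $a_1,\dots,a_\ell$ and $q\in\Z[t]$. If $(X,\mu,T)$ is a system and $\mu(A)>0$, then infinitely many primes $p$ satisfy
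\[
\mu\bigl(A\cap T^{-\floor{a_1(p)}}A\cap\dots\cap T^{-\floor{a_\ell(p)}}A\bigr)>0.
\]
\end{corollary}

\subsection{Strategy of the proof and organization}
Consider the case $k=\ell=1$. The map $u\mapsto T^{\floor u}f$ jumps at the integers, which is why a tiny Taylor remainder can matter. We split it as
\[
T^{\floor u}f=\chi(u)\,T^{\floor u}f+\bigl(1-\chi(u)\bigr)T^{\floor u}f,\qquad \chi(u)=\min\{1,\norm{u}_\T/\delta\},
\]
where $\norm{u}_\T$ is the distance from $u$ to $\Z$.

The first term is Lipschitz in $u$, so Taylor remainders can simply be discarded. It is also exactly an average of iterates of the suspension flow of $T$. Its correlation with a weight is therefore controlled by a Gowers norm along \emph{every} real polynomial, however that polynomial is distributed modulo $1$. This frees us to use the same short intervals for all Hardy functions, and we take the intervals between consecutive cubes.

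The second term is estimated just once, on the whole of $[1,N]$. Positivity of $\La$, together with the bound for the first term when $f=1$, removes the weight. It remains to know that the iterates are seldom close to an integer. Under \eqref{E:far} this is Boshernitzan's theorem, and otherwise a small perturbation keeps them away from the integers altogether.

This replaces the simultaneous choice of interval length, the three separate treatments of the Taylor remainder, and the double averaging in \cite[Sections 4 and 5]{KT}. We need no discrepancy bounds, Weyl sum estimates or Brun--Titchmarsh inequality. We apply Boshernitzan's theorem to all functions satisfying \eqref{E:far}, whereas \cite{KT} applies it only to slowly growing ones.

Several ingredients are borrowed. Taylor expansion on short intervals was used for multiple ergodic averages in \cite{Fr,Ts}, and its combination with \cite{MSTT} is the idea of \cite{KT}. Suspension flows were used to handle integer parts in \cite{Le,BJW,Ko1,Ko2,KLMR}. The use of positivity to remove the weight appears in \cite[Proposition 3.1]{KT}. Proposition~\ref{P:pet} is a form of \cite[Lemma 3.5]{FHK} (see also \cite[Theorem 4.2]{Te}), and we prove it in full by Bergelson's PET induction \cite{Be}. Our contribution is the cutoff identity \eqref{E:identity} and the resulting order of the argument, in which equidistribution is needed only on long intervals.

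Section~\ref{S:back} states the quoted results, Section~\ref{S:flow} treats the cutoff, and Section~\ref{S:short} treats the Hardy functions. Theorem~\ref{T:main} is proved in Section~\ref{S:main}. Section~\ref{S:further} contains two consequences and plays no part in that proof.

\subsection{Notational conventions}
We write $\floor t$ and $\{t\}$ for the integer and fractional parts, applied entrywise to matrices, and $Tf=f\circ T$. The average over a finite set $I$ is $\E_{n\in I}$. The notation $A\ll B$ means that $|A|\le CB$ for large values of the variable. The \emph{blocks}
\[
I_r=\{n\in\N:\ r^3<n\le(r+1)^3\},\qquad r=0,1,2,\dots,
\]
partition $\N$. Those that meet $[1,N]$ have length $O(N^{2/3})$.

\section{Background}\label{S:back}

\subsection{Hardy fields}
A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. A non-zero element is invertible, so it eventually has constant sign. Applying this to derivatives shows that every element is eventually monotone and has a limit in $[-\infty,\infty]$. We say that $a$ has \emph{polynomial growth} if $a(t)\ll t^D$ for some $D\in\N$. Finitely many terms never affect our limits, so we assign arbitrary values to $a$ at any positive integers where it is undefined.

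If $a\in\Hf$ and $a(t)\ll t^c$ for some $c\in\R$, then
\begin{equation}\label{E:deriv}
a^{(m)}(t)\ll t^{c-m}\qquad\text{for all }m\in\N.
\end{equation}
Indeed, by monotonicity $a'(t)$ lies between the mean values of $a'$ on $[t/2,t]$ and on $[t,2t]$. Both are $O(t^{c-1})$, and we iterate.

\subsection{Gowers norms and the von Mangoldt function}
For finitely supported $\theta\colon\Z\to\R$, $s\in\N$ and a finite interval of integers $I$, define
\[
\norm{\theta}_{U^s(\Z)}^{2^s}=\sum_{n\in\Z}\sum_{h\in\Z^s}\prod_{\omega\in\{0,1\}^s}\theta(n+\omega\cdot h).
\]
For any real sequence $\theta$ defined on $I$, put $\norm{\theta}_{U^s(I)}=\norm{\theta\one_I}_{U^s(\Z)}/\norm{\one_I}_{U^s(\Z)}$.

\begin{quoted}[{\cite[Theorem 1.5(i)]{MSTT}}]\label{T:MSTT}
Fix $s\in\N$ and $\varepsilon>0$. If $M$ is large enough in terms of $w$ and $M^{5/8+\varepsilon}\le H\le M^{1-\varepsilon}$, then
\[
\norm{\La_{w,b}-1}_{U^s((M,M+H])}=o_{w\to\infty}(1)
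\]
for all $1\le b\le W$ coprime to $W$.
\end{quoted}

The block $I_r$ corresponds to $M=r^3$ and $H=(3+o(1))M^{2/3}$. Since $5/8<2/3<1$, we obtain
\begin{equation}\label{E:eta}
\eta_s(w):=\limsup_{r\to\infty}\ \max_{\substack{1\le b\le W\\(b,W)=1}}\norm{\La_{w,b}-1}_{U^s(I_r)}\longrightarrow0\qquad\text{as }w\to\infty.
\end{equation}

\subsection{Equidistribution mod 1}
We need only the following qualitative criterion.

\begin{quoted}[{\cite[Theorem 1.3]{Bo}}]\label{T:Bosh}
If a function $a$ of polynomial growth belongs to a Hardy field and satisfies \eqref{E:far}, then $(a(n))_{n\in\N}$ is equidistributed modulo $1$.
\end{quoted}

\section{Lifting to a flow}\label{S:flow}

We begin with the standard bound for weighted polynomial averages, in a form without error terms.

\begin{proposition}\label{P:pet}
For all $d,\ell\in\N$ there is $s=s(d,\ell)\in\N$ with the following property. Let $(S_u)_{u\in\R^m}$ be a measure-preserving action on a probability space $(Y,\nu)$, let $p_1,\dots,p_\ell\colon\R\to\R^m$ be polynomials of degree at most $d$, and let $F_1,\dots,F_\ell$ be measurable functions bounded by $1$. Then, for every finite interval of integers $I$ and every $\theta\colon I\to\R$,
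\[
\Bignorm{\E_{n\in I}\theta(n)\prod_{j=1}^\ell S_{p_j(n)}F_j}_{L^2(\nu)}\le2\norm{\theta}_{U^s(I)}.
\]
\end{proposition}

\begin{proof}
Put $H=|I|$, extend $\theta$ by zero, and write $\theta_h(n)=\theta(n)\theta(n+h)$. Let
\[
[\theta]_s=H^{-(s+1)/2^s}\norm{\theta}_{U^s(\Z)}.
\]
A cube is determined by its vertices $n,n+h_1,\dots,n+h_s$, so $\norm{\one_I}_{U^s(\Z)}^{2^s}\le H^{s+1}$ and hence $[\theta]_s\le\norm{\theta}_{U^s(I)}$. The definition also gives
\[
[\theta]_1=\Bigl|\E_{n\in I}\theta(n)\Bigr|,\qquad [\theta]_{s+1}^{2^{s+1}}=\frac1H\sum_{|h|<H}[\theta_h]_s^{2^s}.
\]

A factor whose iterate is constant does not depend on $n$ and is bounded by $1$, so it can be dropped from any upper bound of the required kind. Accordingly, a \emph{family} will be a finite list $\mathcal P=(p_j)$ of non-constant polynomials $\R\to\R^m$ of degree at most $d$. Call it \emph{$s$-good} if
\[
\Bignorm{\E_{n\in I}\theta(n)\prod_jS_{p_j(n)}F_j}_{L^2(\nu)}\le2[\theta]_s
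\]
for all real $\theta$ supported on $I$ and all $F_j$ bounded by $1$.

Given a polynomial $q$ of degree at most $d$ and $h\in\Z$, let $\mathcal P_h$ consist of the non-constant polynomials among $p_j(n+h)-q(n)$ and $p_j(n)-q(n)$. We claim that \emph{if every $\mathcal P_h$ is $s$-good, then $\mathcal P$ is $(s+1)$-good}. To see this, expand the square, compose the term indexed by $(n+h,n)$ with $S_{-q(n)}$, and use the hypothesis and H\"older's inequality:
\begin{align*}
\Bignorm{\E_{n\in I}\theta(n)\prod_jS_{p_j(n)}F_j}_{L^2(\nu)}^2
&=\frac1H\sum_{|h|<H}\int\E_{n\in I}\theta_h(n)\prod_j S_{p_j(n+h)-q(n)}F_j\cdot S_{p_j(n)-q(n)}\overline{F_j}\,d\nu\\
&\le\frac2H\sum_{|h|<H}[\theta_h]_s
\le4\Bigl(\frac1{2H}\sum_{|h|<H}[\theta_h]_s^{2^s}\Bigr)^{1/2^s}
\le4[\theta]_{s+1}^2.
\end{align*}
The empty family is $1$-good, so the claim with $q=0$ shows that it is $s$-good for every $s$.

The \emph{type} of a family is $\tau=(\tau_d,\dots,\tau_1)$, where $\tau_e$ is the number of distinct leading coefficients among its members of degree $e$. Types are well-ordered lexicographically. If $\mathcal P$ is non-empty, take $q$ to be a member of least degree, say $e$. Shifting the variable preserves degrees and leading coefficients, and so does subtracting $q$ from a polynomial of degree greater than $e$. In degree $e$, subtracting $q$ translates all leading coefficients by the same vector, and exactly one of them becomes zero. Thus passing from $\mathcal P$ to $\mathcal P_h$ preserves $\tau_d,\dots,\tau_{e+1}$ and lowers $\tau_e$ by one.

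By induction on $\tau$, for every $L$ there is $s_0(\tau,L)$ such that all families of type $\tau$ with at most $L$ members are $s$-good for all $s\ge s_0(\tau,L)$. Indeed, each $\mathcal P_h$ has smaller type and at most $2L$ members, so we may take $s_0(0,L)=1$ and
\[
s_0(\tau,L)=1+\max\bigl\{s_0(\tau',2L):\ \tau'<\tau,\ \tau'\in\{0,\dots,2L\}^d\bigr\}\qquad(\tau\ne0).
\]
Finally, let $s(d,\ell)$ be the maximum of $s_0(\tau,\ell)$ over $\tau\in\{0,\dots,\ell\}^d$.
\end{proof}

Now fix a system $(X,\mu,T_1,\dots,T_k)$, functions $f_1,\dots,f_\ell$ bounded by $1$, and $0<\delta<1/2$. For a matrix $u\in\R^{k\times\ell}$ put $|u|=\sum_{i,j}|u_{ij}|$ and
\[
\Phi(u)=\prod_{j=1}^\ell\Bigl(\prod_{i=1}^kT_i^{\floor{u_{ij}}}\Bigr)f_j,\qquad
\chi(u)=\prod_{i,j}\min\Bigl\{1,\frac{\norm{u_{ij}}_\T}{\delta}\Bigr\},\qquad
\Psi(u)=\chi(u)\Phi(u).
\]

\begin{proposition}\label{P:cutoff}
The map $\Psi$ has the following properties.
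\begin{enumerate}
\item[(a)] $\norm{\Psi(u)-\Psi(u')}_{L^2(\mu)}\le\delta^{-1}|u-u'|$ for all $u,u'\in\R^{k\times\ell}$.
\item[(b)] If $P\colon\R\to\R^{k\times\ell}$ is a polynomial of degree at most $d$ and $s=s(d,\ell)$, then for every finite interval of integers $I$ and every $\theta\colon I\to\R$,
\[
\Bignorm{\E_{n\in I}\theta(n)\Psi(P(n))}_{L^2(\mu)}\le2\delta^{-k\ell}\norm{\theta}_{U^s(I)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\floor u=\floor{u'}$, then $\Phi(u)=\Phi(u')$, and it suffices to note that $\chi$ is $\delta^{-1}$-Lipschitz. Otherwise, for some $i,j$, the closed interval between $u_{ij}$ and $u'_{ij}$ contains an integer. In that case
\[
\norm{\Psi(u)-\Psi(u')}_{L^2(\mu)}\le\chi(u)+\chi(u')\le\frac{\norm{u_{ij}}_\T+\norm{u'_{ij}}_\T}{\delta}\le\frac{|u_{ij}-u'_{ij}|}{\delta}.
\]

(b) Let $Y=X\times[0,1)^{k\times\ell}$, let $\nu$ be the product of $\mu$ and Lebesgue measure, and define
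\[
S_u(x,v)=\Bigl(\prod_{i,j}T_i^{\floor{u_{ij}+v_{ij}}}x,\ \{u+v\}\Bigr),\qquad
F_j(x,v)=f_j(x)\prod_{i=1}^k\one_{[\delta,1)}(v_{ij}).
\]
The maps $S_u$ preserve $\nu$ by Fubini's theorem. They form an action of $\R^{k\times\ell}$ because $\floor{y}+\floor{t+\{y\}}=\floor{t+y}$ for real $t,y$. Let $u^{(j)}$ be the matrix obtained from $u$ by replacing all columns except the $j$-th by zero. Then
\[
S_{u^{(j)}}F_j(x,v)=f_j\Bigl(\prod_{i=1}^kT_i^{\floor{u_{ij}+v_{ij}}}x\Bigr)\prod_{i=1}^k\one_{[\delta,1)}\bigl(\{u_{ij}+v_{ij}\}\bigr).
\]
For $t\in\R$ and $0\le y<\delta$, the condition $\{t+y\}\ge\delta$ is equivalent to $\delta\le\{t\}+y<1$. It therefore forces $\floor{t+y}=\floor t$, and the set of $y\in[0,\delta)$ satisfying it has measure $\min\{\delta,\norm t_\T\}$. Applying this to each entry gives the exact identity
\begin{equation}\label{E:identity}
\Psi(u)(x)=\delta^{-k\ell}\int_{[0,\delta)^{k\times\ell}}\prod_{j=1}^\ell S_{u^{(j)}}F_j(x,v)\,dv.
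\end{equation}
By \eqref{E:identity} and the Cauchy--Schwarz inequality in $v$, the norm in (b) is at most
\[
\delta^{-k\ell}\Bignorm{\E_{n\in I}\theta(n)\prod_{j=1}^\ell S_{P(n)^{(j)}}F_j}_{L^2(\nu)}.
\]
Proposition~\ref{P:pet} finishes the proof.
\end{proof}

\section{Approximation in short intervals}\label{S:short}

The next lemma contains everything we need to know about Hardy functions, and it treats them one at a time.

\begin{lemma}\label{L:hardy}
Let $a\in\Hf$ have polynomial growth. There are $d\in\N$, $\delta_0\in(0,1/2]$ and a real sequence $\alpha$ with $\floor{\alpha(m)}=\floor{a(m)}$ for all $m\in\N$, such that the following hold for all $W,b\in\N$.
\begin{enumerate}
\item[(i)] For $0<\delta<\delta_0$, the set $\{n\in\N:\norm{\alpha(Wn+b)}_\T<\delta\}$ has upper density at most $2\delta$.
\item[(ii)] There is a sequence $P$ that agrees on each block $I_r$ with some real polynomial of degree at most $d$ and satisfies
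\[
\sum_{n=1}^N|\alpha(Wn+b)-P(n)|\ll_{a,W,b}N^{2/3}\log N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $a$ satisfies \eqref{E:far}.} Choose $D\in\N$ with $a(t)\ll t^D$, and take $\alpha=a$, $d=3D$ and $\delta_0=1/2$. The function $g(t)=a(Wt+b)$ lies in the Hardy field $\{f(Wt+b):f\in\Hf\}$. It satisfies \eqref{E:far}, because the substitution $t\mapsto Wt+b$ permutes $\Q[t]$. So (i) follows from Theorem~\ref{T:Bosh}.

For large $r$, let $P$ on $I_r$ be the Taylor polynomial of $g$ of degree $d$ at $r^3$. On the finitely many remaining blocks put $P=0$. By \eqref{E:deriv}, for $n\in I_r$ we have
\[
|g(n)-P(n)|\ll r^{2(d+1)}\,r^{3(D-d-1)}=r^{-1}.
\]
Thus $I_r$ contributes $O(r)$ to the sum in (ii), and the total is $O(N^{2/3})$.

\smallskip
\emph{Case 2: \eqref{E:far} fails for some $q\in\Q[t]$.} Put $x=a-q$. The function $tx'(t)$ lies in $\Hf$ and so has a limit. The limit is finite, since otherwise integration would give $|x(t)|/\log t\to\infty$. Hence $x(t)\ll\log t$.

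Choose $Q\in\N$ with $Qq\in\Z[t]$, and take $d=\max\{1,\deg q\}$, $\delta_0=1/(2Q)$ and
\[
\alpha(m)=\frac{\floor{Qa(m)}+1/2}{Q}=q(m)+\frac{\floor{Qx(m)}+1/2}{Q}.
\]
This is the midpoint of the interval $[h/Q,(h+1)/Q)$, $h\in\Z$, that contains $a(m)$. So $\floor{\alpha(m)}=\floor{a(m)}$ and $\norm{\alpha(m)}_\T\ge\delta_0$, and the set in (i) is empty.

Write $\alpha(Wn+b)=q(Wn+b)+y(n)$. The sequence $y$ is eventually monotone and is $O(\log n)$, so its total variation on $[1,N]$ is $O(\log N)$. For $n\in I_r$ put $P(n)=q(Wn+b)+y(r^3+1)$. Then $I_r$ contributes to the sum in (ii) at most $|I_r|$ times the variation of $y$ on $I_r\cap[1,N]$. The total is $O(N^{2/3}\log N)$.
\end{proof}

\section{The main comparison}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that every $f_j$ is bounded by $1$. Apply Lemma~\ref{L:hardy} to each $a_{ij}$ to obtain sequences $\alpha_{ij}$. Let $d$ be the largest of the resulting degrees, let $\delta_0$ be the smallest of the resulting thresholds, and put $s=s(d,\ell)$. None of these depends on $w$ or $b$.

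Fix $0<\delta<\delta_0$ and define $\Phi,\chi,\Psi$ as in Section~\ref{S:flow}. Fix also $w$ and $b$, and write
\[
\theta(n)=\La_{w,b}(n)-1,\qquad u(n)=\bigl(\alpha_{ij}(Wn+b)\bigr)_{i,j}.
\]
The average in the theorem is $\frac1N\sum_{n\le N}\theta(n)\Phi(u(n))$, and we split it according to $\Phi=\Psi+(1-\chi)\Phi$.

\smallskip
\noindent\textbf{Step 1: The Lipschitz part.} We claim that
\begin{equation}\label{E:step1}
\limsup_{N\to\infty}\Bignorm{\frac1N\sum_{n=1}^N\theta(n)\Psi(u(n))}_{L^2(\mu)}\le2\delta^{-k\ell}\eta_s(w).
\end{equation}
Let $P(n)$ be the matrix of the approximations from Lemma~\ref{L:hardy}(ii). In this step, implied constants may depend on everything except $N$. We have $\theta(n)=O(\log N)$ for $n\le N$. So, by Proposition~\ref{P:cutoff}(a), replacing $u(n)$ by $P(n)$ changes the average by $O(N^{-1/3}\log^2N)$ in norm. Discarding the last incomplete block costs $O(N^{-1/3}\log N)$.

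On each complete block $P$ is a polynomial of degree at most $d$. By Proposition~\ref{P:cutoff}(b), what remains has norm at most
\[
2\delta^{-k\ell}\sum_{r:\,(r+1)^3\le N}\frac{|I_r|}{N}\norm{\theta}_{U^s(I_r)}.
\]
The coefficients $|I_r|/N$ have sum at most $1$, and each tends to $0$ as $N\to\infty$. Hence \eqref{E:step1} follows from the definition of $\eta_s(w)$.

\smallskip
\noindent\textbf{Step 2: Removing the cutoff.} Since $\La\ge0$, we have $|\theta|\le\theta+2$. Writing $\chi_n=\chi(u(n))\in[0,1]$, we get
\begin{align*}
\Bignorm{\frac1N\sum_{n=1}^N\theta(n)(1-\chi_n)\Phi(u(n))}_{L^2(\mu)}
&\le\frac1N\sum_{n=1}^N(\theta(n)+2)(1-\chi_n)\\
&=\frac1N\sum_{n=1}^N\theta(n)-\frac1N\sum_{n=1}^N\theta(n)\chi_n+\frac2N\sum_{n=1}^N(1-\chi_n).
\end{align*}
The first average tends to $0$ by the prime number theorem in arithmetic progressions. The second is the average in \eqref{E:step1} for $f_1=\dots=f_\ell=1$, so its absolute value has upper limit at most $2\delta^{-k\ell}\eta_s(w)$. Finally, $\chi_n=1$ unless $\norm{\alpha_{ij}(Wn+b)}_\T<\delta$ for some $i,j$. By Lemma~\ref{L:hardy}(i), the third term has upper limit at most $4k\ell\delta$.

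\smallskip
\noindent\textbf{Step 3: Conclusion.} Adding the two estimates gives
\[
\limsup_{N\to\infty}\Bignorm{\frac1N\sum_{n=1}^N\theta(n)\Phi(u(n))}_{L^2(\mu)}\le4\delta^{-k\ell}\eta_s(w)+4k\ell\delta.
\]
For fixed $w$ there are finitely many $b$, so the same bound holds with the maximum over $b$ inside the upper limit. Let $w\to\infty$, using \eqref{E:eta}, and then let $\delta\to0$.
\end{proof}

\section{Recurrence and more general iterates}\label{S:further}

\subsection{Proof of the recurrence result}
We use the following theorem of Bergelson, Moreira and Richter.

\begin{quoted}[{\cite[Corollary B3]{BMR}}]\label{T:BMR}
Under the hypotheses of Corollary~\ref{C:rec}, the sequence
\[
c(n)=\mu\bigl(A\cap T^{-\floor{a_1(n)}}A\cap\dots\cap T^{-\floor{a_\ell(n)}}A\bigr)
\]
satisfies $\limsup_{N\to\infty}\frac1N\sum_{n\le N}c(n)\ge\mu(A)^{\ell+1}$.
\end{quoted}

\begin{proof}[Proof of Corollary~\ref{C:rec}]
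The functions $a_j(Wt+1)$ lie in the shift-invariant Hardy field $\{f(Wt+1):f\in\Hf\}$. They also satisfy the hypothesis on linear combinations: given $q\in\Z[t]$, choose $Q\in\N$ with $Qq((t-1)/W)\in\Z[t]$ and apply that hypothesis to $Qa$. Theorem~\ref{T:BMR} therefore gives
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^Nc(Wn+1)\ge\mu(A)^{\ell+1}\qquad\text{for every }W.
\]
Apply Theorem~\ref{T:main} with $k=1$ and $f_j=\one_A$, and integrate over $A$. For large $w$ we obtain
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\La_{w,1}(n)\,c(Wn+1)>0.
\]
Higher prime powers contribute $o(1)$ to this average, so $c(p)>0$ for infinitely many primes $p$.
\end{proof}

\subsection{More general iterates}
Case 1 of Lemma~\ref{L:hardy} uses only two properties of $a$. For some $d$, it is eventually $C^{d+1}$ with $a^{(d+1)}(t)\ll t^{-1-2d/3}$; and $(a(Wn+b))_{n\in\N}$ is equidistributed modulo $1$ for all $W,b\in\N$. Theorem~\ref{T:main} thus remains true when any of the $a_{ij}$ are replaced by functions with these two properties.

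This applies to the class $\mathcal T$ of tempered functions in \cite[Section 7]{KT}, where the comparison is obtained for one function at a time. A member $a$ of that class satisfies $a^{(m)}(t)\ll t^{D-m}$ for some $D\in\N$ and all $m$, which gives the first property with $d=3D$. The function $a(Wt+b)$ is again tempered, so the second property follows from the theorems of Fej\'er and van der Corput, as recalled there. Several such functions may therefore appear in one average, together with Hardy functions.

\end{document}
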